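# A short proof of exponential growth of vorticity derivatives for the Euler equation on the torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zlatoš proved that for the two-dimensional Euler equation on the torus, the vorticity gradient can grow exponentially for $C^{1,\alpha}$ data, and the vorticity Hessian can do so for smooth data. We give a short proof of both statements that does not use the Kiselev–Šverák velocity expansion or Zlatoš's refinement of it. The gradient bound follows from a one-dimensional computation on a symmetry axis, and we obtain it at every large time.

## 1. Introduction

On $\mathbb T^2=\mathbb R^2/(2\mathbb Z)^2$ consider the Euler equation for mean-zero vorticity,

$$
\omega_t+u\cdot\nabla\omega=0,\qquad u=(-\partial_2\psi,\partial_1\psi),\qquad -\Delta\psi=\omega,\qquad \omega(0,\cdot)=\omega_0 .
$$

The sign convention is that of [Z], whose main result is the following.

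**Theorem (Zlatoš).** *Let $A<\infty$.*

*(i) For any $\alpha\in(0,1)$ there are $\omega_0\in C^{1,\alpha}(\mathbb T^2)$ with $\|\omega_0\|_{L^\infty}\le1$ and $T_0\ge0$ such that for all $T\ge T_0$,*

$$
\sup_{t\le T}\|\nabla\omega(t,\cdot)\|_{L^\infty([0,2e^{-AT}]^2)}\ge e^{AT}.
$$

*(ii) There are $\omega_0\in C^\infty(\mathbb T^2)$ with $\|\omega_0\|_{L^\infty}\le1$ and $T_0\ge0$ such that for all $T\ge T_0$,*

$$
\sup_{t\le T}\|D^2\omega(t,\cdot)\|_{L^\infty([0,2e^{-AT}]^2)}\ge e^{AT}.
$$

### Previous work

For smooth solutions on the torus, Denisov proved superlinear gradient growth [D1], and double exponential growth on arbitrarily long finite time intervals [D2]. Jeong, Yao and Zhou [JYZ] obtained superlinear growth for an open set of data. Kiselev and Šverák [KS] proved double exponential growth at the boundary of a disc. Chen and Zhang [CZ] recently obtained it in the plane, for a solution of infinite energy.

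To my knowledge, the proof in [Z] is the only one of the theorem above. It rests on a sharpened form [Z, Lemma 2.1] of the key lemma of [KS]:

$$
u_j(x)=(-1)^jx_j\Big(\frac4\pi\int_{[2x_1,1]\times[2x_2,1]}\frac{y_1y_2}{|y|^4}\,\omega(y)\,dy+B_j(x)\Big),
$$

with bounds on $B_j$ in terms of $x_1/x_2$ and a local norm of $\nabla\omega$. That lemma is the technical core of [Z]. Its proof pairs the terms of a lattice sum, splits the remaining integral into three or four regions, and uses a further cancellation near the singularity.

Using the same lemma, Lei and Shi [LS] obtained exponential gradient growth at every time. Their data are $C^1$ but lie in no $C^{1,\alpha}$.

### What is new

We prove the full theorem without this expansion.

* **Part (i) takes place on the axis $x_1=0$.** There the Biot–Savart integral has a positive kernel, and the flow preserves the measure $dx_2/\partial_1\omega$. For suitable $C^{1,\alpha}$ data this measure is finite near the origin, so stretching the axis forces $\partial_1\omega$ to grow. We need no velocity estimate off the axis, no exit time and no argument by contradiction. The conclusion is also stronger than (i), because it has no supremum over earlier times:

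$$
\max_{0\le s\le e^{-AT}}\partial_1\omega(T,0,s)\ge e^{AT}\qquad\text{for every }T\ge T_0. \tag{1}
$$

* **Part (ii) needs only one more estimate.** If the Hessian of $\omega$ does not grow, then Young's inequality for convolutions bounds the Hessian of $u$. So $u$ is close to its linearization at the origin, and the estimate on the axis already controls that linearization.

Several ingredients are borrowed. The data are perturbations of the Bahouri–Chemin cross [BC], as in [D2, KS, Z]. The observation that incompressibility keeps the strain large for all time is from [KS]. The local profiles of the data and the particle followed in (ii) are from [Z]. Lemma 2 is a case of the classical fact that $\nabla^\perp\omega$ is frozen into the flow. Growth of the normal derivative on a symmetry axis is also used, for dipoles, in [CZ].

## 2. Setting

Throughout, $C$ denotes universal constants and $Q=[0,1]^2$. We use the following standard facts.

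**The flow.** Data in $C^{1,\alpha}$ or $C^\infty$ give a unique global solution in the same class [W, H]. Its flow maps $\Phi_t$ are area-preserving $C^1$ diffeomorphisms, and

$$
\omega(t,\Phi_t(x))=\omega_0(x). \tag{2}
$$

If $\omega_0$ is odd in each variable, then so is $\omega(t,\cdot)$, by uniqueness. In that case $u_j$ is odd and $2$-periodic in $x_j$, so it vanishes when $x_j\in\mathbb Z$. Hence $\Phi_t$ preserves both axes and the square $Q$.

**The kernel.** We have $u=K*\omega$ on $\mathbb T^2$. Here $K=(-\partial_2G,\partial_1G)$, and $G$ is an even periodic function with $-\Delta G=\delta_0-\frac14$ on $\mathbb T^2$. On $(-2,2)^2$ the function $G+\frac1{2\pi}\log|x|$ has constant Laplacian and is therefore smooth. So

$$
K(x)=\frac{(x_2,-x_1)}{2\pi|x|^2}+R(x),\qquad R\in C^\infty((-2,2)^2),\quad R(-x)=-R(x). \tag{3}
$$

**The data.** For $0<\delta<\frac12$, call a function $\omega$ on $\mathbb T^2$ *$\delta$-admissible* if it is odd in each variable and

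$$
0\le\omega\le1\ \text{ on }Q,\qquad \int_Q(1-\omega)\,dx\le\delta^2 .
$$

Such a function satisfies $|\omega|\le1$. Since $\Phi_t$ preserves $Q$ and area, (2) shows that a solution with $\delta$-admissible data is $\delta$-admissible at all times.

We use data that coincide near the origin with

$$
f(x)=x_1x_2|x|^{\alpha-1}\quad\text{in part (i)},\qquad f(x)=x_1^3x_2\quad\text{in part (ii)}.
$$

The first profile is homogeneous of degree $1+\alpha$ and smooth away from the origin, so it is locally $C^{1,\alpha}$.

To construct the data, take a smooth odd $2$-periodic function $h$ that vanishes near $0$, with $0\le h\le1$ on $[0,1]$ and $\int_0^1h\ge1-\delta^2/2$. Take a smooth radial cutoff $0\le\zeta\le1$ that equals $1$ near the origin and is supported in a small disc on which $|f|\le1$ and $h(x_1)=0$. Then

$$
\omega_0(x)=h(x_1)h(x_2)+\zeta(x)f(x),\qquad x\in[-1,1]^2, \tag{4}
$$

is $\delta$-admissible, has the required regularity, and equals $f$ near the origin.

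## 3. Two facts about the axis

**Lemma 1.** *For every $\Lambda>0$ there is $\delta\in(0,\frac12)$ such that the velocity of every $\delta$-admissible $\omega$ satisfies*

$$
u_2(0,s)\ge\Lambda s\qquad\text{for }0<s\le\delta .
$$

*Proof.* Let $x=(0,s)$. The term $R$ in (3) contributes $\int_{[-1,1]^2}R(x-y)\omega(y)\,dy$ to $u(x)$. This integral vanishes at $x=0$, because $R$ is odd and $\omega(-y)=\omega(y)$. Since $R$ is smooth, its size is therefore at most $Cs$.

For the other term in (3), we use the oddness of $\omega$ to fold the integral onto $Q$. Its contribution to $u_2(x)$ is

$$
\frac1\pi\int_Q\Big(\frac{y_1}{|y-x|^2}-\frac{y_1}{|y+x|^2}\Big)\omega(y)\,dy
=\frac{4s}\pi\int_Q\frac{y_1y_2}{|y-x|^2|y+x|^2}\,\omega(y)\,dy .
$$

The last kernel is at least $k_\delta(y):=y_1y_2/(|y|+\delta)^4$, and $0\le k_\delta\le\delta^{-2}$ on $Q$. By admissibility,

$$
\frac{u_2(0,s)}s\ge\frac4\pi\int_Qk_\delta\,\omega\,dy-C\ge\frac4\pi\Big(\int_Qk_\delta\,dy-1\Big)-C .
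$$

As $\delta\downarrow0$, the last integral increases to $\int_Qy_1y_2|y|^{-4}dy=\infty$. ∎

For a solution that is odd in each variable, write $\Phi_t(0,s)=(0,\varphi_t(s))$. The map $\varphi_t$ is increasing and fixes $0$. Suppose the data are $\delta$-admissible, with $\delta$ as in Lemma 1. Followed backward in time, a particle on $\{0\}\times(0,\delta]$ stays on this segment and approaches the origin at exponential rate at least $\Lambda$. Thus

$$
0<\varphi_t^{-1}(r)\le re^{-\Lambda t}\qquad\text{for }0<r\le\delta,\ t\ge0. \tag{5}
$$

**Lemma 2.** *If $\omega_0$ is odd in each variable, then*

$$
\partial_1\omega(t,0,\varphi_t(s))=\varphi_t'(s)\,\partial_1\omega_0(0,s).
$$

*Proof.* The first component $\Phi_t^1$ of the flow vanishes on the axis. So at $(0,s)$, the identity $\det D\Phi_t=1$ reads $\partial_1\Phi^1_t(0,s)\,\varphi_t'(s)=1$. Also, $\omega$ vanishes on the axis, and hence so does $\partial_2\omega$. Differentiating (2) in $x_1$ therefore gives

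$$
\partial_1\omega(t,0,\varphi_t(s))\,\partial_1\Phi_t^1(0,s)=\partial_1\omega_0(0,s).
$$

Multiply by $\varphi_t'(s)$. ∎

The theorem and (1) become stronger as $A$ increases, so we may assume that $A$ is large. From now on we write

$$
r=e^{-AT}.
$$

Once $\delta$ and $\omega_0$ are fixed, we take $T_0$ so large that for all $T\ge T_0$ we have $r\le\delta$ and $\omega_0=f$ on $[-2r,2r]^2$.

## 4. Proof of part (i)

Take $\delta$ from Lemma 1 with $\Lambda=3A/(1-\alpha)$. Take $\omega_0$ from (4) with $f=x_1x_2|x|^{\alpha-1}$. For $T\ge T_0$, set

$$
M=\max_{0\le s\le r}\partial_1\omega(T,0,s),\qquad \sigma=\varphi_T^{-1}(r).
$$

By (5), we have $\sigma\le r$ and $\sigma^{1-\alpha}\le e^{-3AT}=r^3$. For $0<s\le\sigma$ we have $\partial_1\omega_0(0,s)=s^\alpha$ and $\varphi_T(s)\in(0,r]$. So Lemma 2 gives $\varphi_T'(s)\le Ms^{-\alpha}$, and

$$
r=\int_0^\sigma\varphi_T'(s)\,ds\le\frac{M\sigma^{1-\alpha}}{1-\alpha}\le\frac{Mr^3}{1-\alpha}.
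$$

Increase $T_0$ so that $r\le1-\alpha$. Then $M\ge1/r=e^{AT}$. This is (1), and it implies (i). ∎

## 5. Proof of part (ii)

**Lemma 3.** *There is a universal constant $B>0$ with the following property. Let $0<r\le\frac12$. Let $\omega\in C^\infty(\mathbb T^2)$ be odd in each variable, with $|\omega|\le1$ on $\mathbb T^2$ and $|D^2\omega|\le1/r$ on $[0,2r]^2$. Then, with $\lambda=\partial_2u_2(0)$,*

$$
|u_1(x)+\lambda x_1|\le Bx_1,\qquad |u_2(x)-\lambda x_2|\le Bx_2\qquad\text{for }x\in[0,r]^2 .
$$

*Proof.* Fix a smooth cutoff $\chi$ that is supported in the unit disc and equals $1$ for $|x|\le\frac12$. On the torus, split $K=K_{\rm near}+K_{\rm far}$ with $K_{\rm near}=\chi(\cdot/r)K$.

By (3), $\|K_{\rm near}\|_{L^1}\le Cr$. The kernel $K_{\rm far}$ is smooth, vanishes for $|x|\le r/2$, and satisfies $|D^2K_{\rm far}(x)|\le C|x|^{-3}$ on $[-1,1]^2$. Hence $\|D^2K_{\rm far}\|_{L^1}\le C/r$.

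By symmetry, $|D^2\omega|\le1/r$ on $[-2r,2r]^2$. So on $[0,r]^2$,

$$
|D^2u|\le|K_{\rm near}*D^2\omega|+|D^2K_{\rm far}*\omega|\le C/r .
$$

It follows that $|\partial_ju_j(x)-\partial_ju_j(0)|\le B$ on this square for $j=1,2$, with $B$ universal. Integrate in $x_j$ from $x_j=0$, where $u_j$ vanishes, and use $\partial_1u_1(0)=-\partial_2u_2(0)=-\lambda$. ∎

We may assume $A\ge2B$. Take $\delta$ from Lemma 1 with $\Lambda=6A$, so that $\lambda(t):=\partial_2u_2(t,0)\ge6A$ for all $t\ge0$. Take $\omega_0$ from (4) with $f=x_1^3x_2$.

Suppose that the inequality in (ii) fails for some $T\ge T_0$. Then

$$
|D^2\omega(t,x)|\le1/r\qquad\text{for }0\le t\le T,\ x\in[0,2r]^2. \tag{6}
$$

Follow the particle $X(t)=\Phi_t(r,r^6)$, which carries the vorticity $f(r,r^6)=r^9$. As long as $t\le T$ and $X(t)\in[0,r]^2$, Lemma 3 gives

$$
\dot X_1\le-5AX_1,\qquad \dot X_2\ge5AX_2,\qquad \frac d{dt}(X_1X_2)\le2BX_1X_2\le AX_1X_2 .
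$$

The particle never meets the axes, so by the first inequality it can leave $[0,r]^2$ only through the top side. Since $r^6e^{5AT}=r$, the second inequality shows that it reaches the top side at a first time $\tau\le T$. The third gives $rX_1(\tau)\le e^{AT}r^7=r^6$. Thus

$$
X_2(\tau)=r,\qquad 0<X_1(\tau)\le r^5 .
$$

By oddness, $\omega(\tau,0,r)=0$. Since $\partial_1\omega_0$ vanishes on $\{0\}\times[0,r]$, Lemma 2 and (5) also give $\partial_1\omega(\tau,0,r)=0$. Taylor's formula in $x_1$ and (6) now yield

$$
r^9=\omega(\tau,X(\tau))\le\frac{X_1(\tau)^2}{2r}\le\frac{r^9}2 .
$$

This contradiction proves (ii). ∎
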